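\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sh}{\mathsf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bchi}{\boldsymbol\chi}
\DeclareMathOperator{\di}{div}
\allowdisplaybreaks

\title{Doubly constrained damage processes in viscoelastic media:\\
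global well-posedness up to dimension three\\ and blow-up for non-monotone stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the phase field model of Farshbaf-Shaker and Heinemann for irreversible damage
in a Kelvin--Voigt solid, with a second subgradient that confines the damage variable to
$[0,1]$. In the first part we prove a pointwise Lipschitz estimate for the doubly
constrained flow rule. We then obtain global strong solutions, uniqueness among weak
solutions and continuous dependence, for general damage-dependent stiffness and viscosity
tensors. This holds in dimensions one and two, and in dimension three if damage does not
increase the stiffness or if the viscosity is constant. In the second part we show that
the additional assumption in dimension three cannot be dropped: for a suitable isotropic
material the solution blows up in finite time, with or without the second subgradient.
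Finally, we deduce the existence of optimal boundary controls.
\end{abstract}

\noindent{\it Keywords:} damage processes, viscoelasticity, doubly nonlinear inclusions,
obstacle problems, well-posedness, blow-up, optimal control.

\section{Introduction}
In the gradient theory of \textsc{Fr\'emond} and \textsc{Nedjar} \cite{FN} the state of a
damaged solid is described by a displacement $u$ and a phase field $\chi$, which equals
$1$ in sound material and $0$ at maximal damage. The model has two constraints: $\chi$
cannot increase in time, and it cannot leave $[0,1]$. We consider the following problem.

\medskip\noindent
\textit{Given $\Omega\subseteq\R^n$ with boundary $\Gamma$ and outer normal $\nu$, and
$T>0$, determine $(u,\chi)$ such that in $Q=\Omega\times(0,T)$}
\begin{subequations}\label{sys}
\begin{align}
&u_{tt}-\di\big(\CC(\chi)\e(u)+\DD(\chi)\e(u_t)\big)=\ell,\label{mom}\\
&\chi_t-\Delta\chi_t-\Delta\chi+\xi+\varphi+\tfrac12\CC'(\chi)\e(u):\e(u)+f'(\chi)=0,
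\label{dam}\\
&\xi\in\partial I_{(-\infty,0]}(\chi_t),\qquad \varphi\in\partial I_{[0,1]}(\chi),
\label{sub}
\end{align}
\textit{subject to the conditions}
\begin{align}
&\big(\CC(\chi)\e(u)+\DD(\chi)\e(u_t)\big)\nu=b,\quad \nabla(\chi+\chi_t)\cdot\nu=0
\quad\textit{on }\Sigma=\Gamma\times(0,T),\label{bc}\\
&u(0)=u^0,\quad u_t(0)=v^0,\quad\chi(0)=\chi^0\quad\textit{in }\Omega.\label{ic}
\end{align}
\end{subequations}
Here $\e(u)$ is the symmetric gradient, $\CC$ is the stiffness, $\DD$ is the viscosity,
and $\ell,b$ are external forces.

\textsc{Farshbaf-Shaker} and \textsc{Heinemann} \cite{FH} treated \eqref{sys} without
$\varphi$, for $n\le2$ and for proportional tensors $\CC=\mathsf c(\chi)\mathbf C$,
$\DD=\mu\mathsf d(\chi)\mathbf C$. They proved global existence of strong solutions, and
uniqueness when $\DD$ is constant. They call the bound $0\le\chi\le1$ desirable, but omit
$\varphi$ because it might destroy uniqueness, as happens for some double inclusions
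\cite{CV}. They also point out that the term $-\Delta\chi_t$ obstructs the usual maximum
principle.\footnote{We refer to the version of \cite{FH} dated September 2016. The
abstract of the first preprint version speaks of a doubly constrained system. The revised
text retains only the irreversibility constraint.}

Our main results are the following.
\begin{itemize}
\item[--] The second subgradient does not destroy uniqueness.
Theorem~\ref{thm:point} shows that two solutions of the doubly constrained flow rule with
integrable driving forces $g_1,g_2$ and equal initial values satisfy
\[
|\chi_1(t)-\chi_2(t)|\le(I-\Delta)^{-1}\int_0^t|g_1-g_2|\dd s\qquad\text{a.e. in }\Omega .
\]
\item[--] Theorem~\ref{thm:ex} gives a global strong solution of \eqref{sys} for data of
any size, with the regularity of the data assumed in \cite{FH}. The tensors need not be
proportional. We allow $n\le2$, and also $n=3$ if $\CC'\ge0$ or if $\DD$ is constant. The
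condition $\CC'\ge0$ says that damage does not stiffen the material. By
Theorem~\ref{thm:dep} the solution is unique among weak solutions and depends Lipschitz
continuously on the data, for damage-dependent viscosity as well.
Corollary~\ref{cor:free} recovers the existence theorem of \cite{FH} and adds uniqueness
for non-constant $\DD$.
\item[--] Theorem~\ref{thm:blow} shows that global strong existence is false for $n=3$
and general tensors. In the example $\chi$ stays away from $0$, so it also applies to the
system without $\varphi$.
\item[--] Theorem~\ref{thm:opt} provides optimal boundary controls for \eqref{sys}.
\end{itemize}
The example has independent bulk and shear moduli. We do not decide whether blow-up can
occur for $n=3$ within the proportional class of \cite{FH}, when $\mathsf c$ is not
non-decreasing and $\mathsf d$ is not constant.

The closest earlier results known to us are these.
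\begin{itemize}
\item[--] The sequel \cite{FH2} derives optimality conditions on the basis of \cite{FH},
again in the plane.
\item[--] Fr\'emond-type models with degenerating coefficients are solved locally in time
in \cite{BB,BS,BSS}. Global weak solutions for related systems with a $p$-Laplacian are
constructed in \cite{HK,RR}.
\item[--] For the system without $-\Delta\chi_t$ and $n\le3$, \textsc{Lasarzik, Rocca}
and \textsc{Rossi} \cite{LRR} obtain global weak solutions for non-decreasing stiffness,
local strong solutions, and weak--strong uniqueness for smooth potentials. They state the
last question as open for non-smooth potentials such as $I_{[0,1]}$.
Theorem~\ref{thm:dep} answers its counterpart for \eqref{sys}.
\end{itemize}
We use several classical ideas. Kato's inequality, the Lewy--Stampacchia inequalities and
the Baiocchi--Duvaut integration in time come from obstacle problems (see \cite{Ro}). The
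global estimate combines Campanato's iteration \cite{Ca} with the weighted energy bound
for bounded subharmonic functions, which is familiar from elliptic systems \cite{HW}.
Unbounded equilibria for prescribed discontinuous coefficients go back to
\textsc{De Giorgi} \cite{DG} and, in elasticity, to \textsc{Ne\v cas} and
\textsc{\v St\'ipl} \cite{NS}. In our example the evolution has to create such a
coefficient. It does so one scale at a time, in the spirit of \cite{Tao}, and an
admissible force absorbs a residual term, as in \cite{CM}.

\medskip\noindent\textbf{Structure of the paper}\\
Section~\ref{sec:wp} contains the well-posedness theory. After the assumptions and the
notions of solution, we treat the flow rule in Subsection~\ref{sec:flow}, existence in
Subsection~\ref{sec:ex} and continuous dependence in Subsection~\ref{sec:dep}.
Section~\ref{sec:blow} contains the blow-up example, and Section~\ref{sec:opt} the control
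problem.

\section{Analysis of the doubly constrained system}\label{sec:wp}
\subsection{Assumptions and notation}
We omit target spaces, write $H^2_N=\{y\in H^2(\Omega):\nabla y\cdot\nu=0\}$, and set
\begin{align*}
\cU&=H^1(0,T;H^2)\cap W^{1,\infty}(0,T;H^1)\cap H^2(0,T;L^2),\\
\cX&=\{\chi\in L^\infty(0,T;H^2_N)\cap W^{1,\infty}(0,T;H^1):\chi_t\in L^\infty(Q)\},\\
\cB&=L^2(0,T;H^{1/2}(\Gamma))\cap H^1(0,T;L^2(\Gamma)).
\end{align*}
The following assumptions are in force throughout.
\begin{enumerate}
\item[\textbf{(A1)}] $\Omega\subseteq\R^n$ is a bounded $C^2$-domain and $n\in\{1,2,3\}$.
\item[\textbf{(A2)}] $\CC\in C^{1,1}([0,1])$ and $\DD\in C^{0,1}([0,1])$ take values in the
self-adjoint maps of $\R^{n\times n}_{\rm sym}$. The tensor $\CC$ is positive semidefinite,
$\DD$ is positive definite, and $f\in C^{1,1}([0,1])$.
\item[\textbf{(A3)}] $u^0\in H^2$, $v^0\in H^1$, $\chi^0\in H^2_N$ with $0\le\chi^0\le1$,
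$\ell\in L^2(Q)$ and $b\in\cB$.
\end{enumerate}
For global existence, and only there, we also need
\begin{enumerate}
\item[\textbf{(A4)}] If $n=3$, then $\CC'$ is positive semidefinite or $\DD$ is constant.
\end{enumerate}
The embedding $\cX\subseteq C(\overline Q)$ is compact. Let $A=I-\Delta:H^1\to(H^1)^*$ be
the Neumann operator and $G=A^{-1}$. The operator $G$ preserves positivity and $G1=1$. It
is bounded from $L^2$ to $H^2_N\subseteq L^\infty$, from $L^{6/5}$ to $H^1\subseteq L^6$,
and, by duality, from $L^1$ to $L^2$.

For $0\le\psi\in H^1$ we define
\[
\cT(\psi)=\{\zeta\in H^1\cap L^\infty:\ 0\le\zeta\le K\psi\text{ for some }K>0\}.
\]
For $L_1,L_2\in(H^1)^*+L^1$ we write ``$L_1\le L_2$ on $\cT(\psi)$'' if
$\langle L_1,\zeta\rangle\le\langle L_2,\zeta\rangle$ for all $\zeta\in\cT(\psi)$. This
expresses an inequality on the set $\{\psi>0\}$. If no cone is mentioned, then $\psi=1$.
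A functional that lies between two $L^1$-functions is itself an $L^1$-function, by the
theorems of Riesz and Radon--Nikodym.

\subsection{Notions of solution}
With
\begin{equation}\label{g}
w=-\chi_t,\qquad g=\tfrac12\CC'(\chi)\e(u):\e(u)+f'(\chi)-\chi,
\end{equation}
equation \eqref{dam} and its boundary condition read $Aw-A\chi-g=\xi+\varphi$. To obtain
uniqueness in a large class, we eliminate the multipliers.

\begin{definition}\label{def}
\begin{enumerate}
\item[(i)] Let $g\in L^1(Q)$. A function $\chi\in H^1(0,T;H^1)$ with $\chi(0)\in H^2_N$,
$0\le\chi\le1$ and $w=-\chi_t\ge0$ \emph{solves the flow rule with source $g$} if, for
a.e.\ $t$,
\begin{equation}\label{flow}
Aw\ge A\chi+g\ \text{ on }\cT(\chi),\qquad Aw\le A\chi+g\ \text{ on }\cT(w).
\end{equation}
\item[(ii)] A \emph{weak solution} of \eqref{sys} is a pair $(u,\chi)$ satisfying
\eqref{ic} such that $\chi$ solves the flow rule with the source \eqref{g}, and
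$u\in H^1(0,T;H^1)\cap H^2(0,T;(H^1)^*)$ satisfies, for a.e.\ $t$ and all $\zeta\in H^1$,
\begin{equation}\label{weakmom}
\langle u_{tt},\zeta\rangle+\int_\Omega\big(\CC(\chi)\e(u)+\DD(\chi)\e(u_t)\big):\e(\zeta)
=\int_\Omega\ell\cdot\zeta+\int_\Gamma b\cdot\zeta .
\end{equation}
\item[(iii)] A \emph{strong solution} is a weak solution in $\cU\times\cX$.
\end{enumerate}
\end{definition}
Example~\ref{ex} will show that $\cX$ cannot be replaced by the space $H^1(0,T;H^2)$ used
in \cite{FH}.

\begin{lemma}\label{lem:tools}
Let $y\in H^1$, $0\le\psi\in H^1$ and $q\in L^1$.
\begin{enumerate}
\item[(i)] If $L\ge0$ on $\cT(\psi)$ and $Ay\le q+L$ on $\cT(\min\{\psi,y^+\})$, then
$Ay^+\le q\one_{\{y>0\}}+L$ on $\cT(\psi)$.
\item[(ii)] Let $y$ be bounded and $q\ge0$. If $Ay\le q$ on $\cT(\psi)$ and
$y\le Gq+\psi$, then $y\le Gq$.
\item[(iii)] Let $\chi\in H^1(0,T;H^1)$, $0\le\chi\le1$ and $w=-\chi_t\ge0$. For a.e.\
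$t$, every inequality valid on $\cT(\chi(t))$ or on $\cT(1-\chi(t))$ is valid on
$\cT(w(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
To (i): Let $\zeta\in\cT(\psi)$ and $\sigma_s=\min\{y^+/s,1\}$. Then
$\zeta\sigma_s\in\cT(\min\{\psi,y^+\})$ and $\zeta(1-\sigma_s)\in\cT(\psi)$. Hence
\[
\int_\Omega\sigma_s(\nabla y\cdot\nabla\zeta+y\zeta)\le\langle Ay,\zeta\sigma_s\rangle
\le\int_\Omega q\zeta\sigma_s+\langle L,\zeta\rangle ,
\]
and we let $s\downarrow0$.

To (ii): Let $K>\|y\|_{L^\infty}$, $q_k=\min\{q,k\}$ and $\Psi_k=Gq_k\uparrow\Psi=Gq$.
Testing $A\Psi_k=q_k$ gives $\|\min\{\Psi_k,K\}\|_{H^1}^2\le K\|q\|_{L^1}$. Part (i),
applied to $K-\Psi_k$, gives $A\min\{\Psi_k,K\}\ge q_k\one_{\{\Psi<K\}}$. In the limit,
$\widetilde\Psi=\min\{\Psi,K\}$ lies in $H^1$ and
$A\widetilde\Psi\ge q\one_{\{\Psi<K\}}$. The function
$\zeta=(y-\Psi)^+=(y-\widetilde\Psi)^+$ belongs to $\cT(\psi)$ and vanishes on
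$\{\Psi\ge K\}$. Therefore
$\|\zeta\|_{H^1}^2=\langle A(y-\widetilde\Psi),\zeta\rangle\le0$.

To (iii): For a.e.\ $t$ the quotients $d_s=(\chi(t)-\chi(t+s))/s\ge0$ tend to $w(t)$ in
$H^1$. If $\zeta$ is bounded and $0\le\zeta\le Kw(t)$, then $\min\{\zeta,Kd_s\}$ tends to
$\zeta$ boundedly and in $H^1$. These functions lie in $\cT(\chi(t))$ for $s>0$ and in
$\cT(1-\chi(t))$ for $s<0$.
\end{proof}

\begin{remark}\label{rem:mult}
Suppose that $Aw-A\chi-g=\xi+\varphi$, with \eqref{sub} understood in the duality of $H^1$
and $(H^1)^*$. Then $\xi\ge0$, $\xi=0$ on $\cT(w)$, $\varphi\ge0$ on $\cT(\chi)$, and
$\varphi\le0$ on $\cT(1-\chi)$. So \eqref{flow} follows from Lemma~\ref{lem:tools}(iii).
Conversely, every strong solution has such multipliers, by Lemma~\ref{lem:flowex} below.
\end{remark}

\subsection{The flow rule with a given source}\label{sec:flow}
\begin{lemma}[Pointwise bounds]\label{lem:LS}
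Let $\chi$ solve the flow rule with source $g\in L^1(Q)$ and $\chi(0)=\chi^0$. Put
$\varrho(t)=e^{-t}A\chi^0-\int_0^te^{s-t}g(s)\dd s$. Then
\begin{gather}
A\chi\le\varrho\one_{\{\chi>0\}}\le\varrho^+,\qquad Aw\le(\varrho+g)^+,\label{LS1}\\
0\le w\le G(\varrho+g)^+,\qquad |A\chi(t)|\le2|A\chi^0|+2\int_0^t|g|\dd s.\label{LS2}
\end{gather}
\end{lemma}
\begin{proof}
Irreversibility gives $\cT(\chi(t))\subseteq\cT(\chi(s))$ for $s\le t$. We may thus
integrate the first inequality in \eqref{flow}, and we obtain $A\chi(t)\le\varrho(t)$ on
$\cT(\chi(t))$. By Lemma~\ref{lem:tools}(iii) and the second inequality,
$Aw\le\varrho+g$ on $\cT(w)$. Lemma~\ref{lem:tools}(i) with $\psi=1$ yields \eqref{LS1}.
Testing with $G\phi$, where $0\le\phi\in L^2$, gives the bound for $w$. The last estimate
follows from $A\chi^0-\int_0^t(\varrho+g)^+\le A\chi(t)\le\varrho(t)^+$ and
$\int_0^t|\varrho|\le|A\chi^0|+\int_0^t|g|$.
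\end{proof}

\begin{theorem}[Pointwise stability]\label{thm:point}
Let $\chi_1,\chi_2$ solve the flow rule with sources $g_1,g_2\in L^1(Q)$ and initial
values $\chi_1^0,\chi_2^0$. Put $\mu(t)=|A(\chi^0_1-\chi^0_2)|+\int_0^t|g_1-g_2|\dd s$.
Then, for every $t$ and a.e.\ in $\Omega$,
\[
|\chi_1(t)-\chi_2(t)|\le G\mu(t),\qquad
|\chi^0_1-\chi^0_2|+\int_0^t|\partial_t\chi_1-\partial_t\chi_2|\dd s\le2G\mu(t).
\]
\end{theorem}
\begin{proof}
We split $\chi_2-\chi_1=P_1-P_2$ into its positive and negative variations in time:
\[
P_1(t)=(\chi_2^0-\chi_1^0)^++\int_0^t(w_1-w_2)^+\dd s,\qquad
P_2(t)=(\chi_1^0-\chi_2^0)^++\int_0^t(w_2-w_1)^+\dd s .
\]
We have $P_i\in H^1(0,T;H^1)$ and $0\le P_i\le2$. Lemma~\ref{lem:tools}(i) gives
$AP_i(0)\le\mu(0)$. It suffices to prove $P_i\le G\mu$.

\smallskip\noindent\textit{Step 1: each variation is a subsolution off one contact set.}
Consider, for $0\le\kappa\in C([0,T];L^1)$, the statement that for all $t$
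\begin{equation}\label{subsol}
AP_1\le\mu+\kappa\ \text{ on }\cT(\chi_2),\qquad AP_2\le\mu+\kappa\ \text{ on }\cT(\chi_1).
\end{equation}
We claim that it holds with $\kappa=0$. By \eqref{flow},
\begin{equation}\label{diff}
A(w_1-w_2)\le A(\chi_1-\chi_2)+\mu_t\quad\text{on }\cT(\min\{\chi_2,w_1\}).
\end{equation}
Here $A(\chi_1-\chi_2)\in L^1(Q)$ by \eqref{LS2}, and $(w_1-w_2)^+\le w_1$. We apply
Lemma~\ref{lem:tools}(i) and integrate in time. This and the symmetric argument give
\eqref{subsol} with $\kappa=\int_0^t|A(\chi_1-\chi_2)|$.

Now assume \eqref{subsol} for some $\kappa$, and put $L=\mu+\kappa-AP_1$. Then $L\ge0$ on
$\cT(\chi_2)$. Moreover, $A(\chi_1-\chi_2)=AP_2-AP_1\le L$ on $\cT(\chi_1)$, and hence on
$\cT(w_1)$. So \eqref{diff} and Lemma~\ref{lem:tools}(i) give
$A\partial_tP_1\le\mu_t+L$ on $\cT(\chi_2)$. Fix $t$ and $\zeta\in\cT(\chi_2(t))$. The
function $X(s)=\langle AP_1(s)-\mu(s),\zeta\rangle$ satisfies
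\[
X'+X\le\int_\Omega\kappa\zeta\quad\text{a.e. in }(0,t),\qquad X(0)\le0 .
\]
The same holds with the indices exchanged. Thus \eqref{subsol} remains true with $\kappa$
replaced by $\int_0^t\kappa\dd s$. The iterated integrals tend to zero in $C([0,T];L^1)$,
which proves the claim.

\smallskip\noindent\textit{Step 2: comparison.}
Fix $t$, let $t_k=kt/N$, and define
\[
q=\mu(t)+\max_{i=1,2}\ \max_{0\le k<N}\int_{t_k}^{t_{k+1}}(\varrho_i+g_i)^+\dd s .
\]
We prove $P_1(t_k),P_2(t_k)\le Gq$ by induction. For $k=0$ this follows from
$AP_i(0)\le q$. For the induction step let
\[
y=P_1(t_k)+\chi_1(t_k)-\chi_1(t_{k+1})\ge P_1(t_{k+1}).
\]
By Step 1 and \eqref{LS1}, $Ay\le q$ on $\cT(\chi_2(t_k))$. On the other hand,
\[
y=P_2(t_k)+\chi_2(t_k)-\chi_1(t_{k+1})\le Gq+\chi_2(t_k).
\]
Lemma~\ref{lem:tools}(ii) gives $y\le Gq$. The argument for $P_2$ is symmetric. Finally,
$q\to\mu(t)$ in $L^1$ as $N\to\infty$, by dominated convergence.
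\end{proof}

\begin{lemma}\label{lem:flowex}
For $g\in L^\infty(0,T;L^2)$ and $\chi^0$ as in (A3) the flow rule has a unique solution.
Its norm in $\cX$ is bounded in terms of $\|\chi^0\|_{H^2}$ and $\|g\|_{L^\infty(L^2)}$.
Moreover, $Aw-A\chi-g=\xi+\varphi$ with $\xi\in L^\infty(0,T;L^2)$,
$\varphi\in L^\infty(0,T;(H^1)^*)$ and
\[
\xi\ge0,\qquad\xi w=0,\qquad\varphi\le0,\qquad\langle\varphi,\chi\rangle=0 .
\]
In particular, \eqref{sub} holds.
\end{lemma}
\begin{proof}
Uniqueness follows from Theorem~\ref{thm:point}. For existence, let $\tau=T/N$ and let
$g^k$ be the mean of $g$ over $((k-1)\tau,k\tau)$. Given $0\le\chi^{k-1}\in H^2_N$, put
$h^k=A\chi^{k-1}+g^k$. Let $w^k$ minimize $\frac12\|w\|_{H^1}^2-\int h^kw$ subject to
$0\le w\le\chi^{k-1}/\tau$, and set $\chi^k=\chi^{k-1}-\tau w^k$. The variational
inequality gives
\begin{equation}\label{discr}
\|w^k\|_{H^1}^2\le\int_\Omega h^kw^k,
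\end{equation}
as well as $Aw^k\le h^k$ on $\cT(w^k)$ and $Aw^k\ge h^k$ on $\cT(\chi^k)$. By
Lemma~\ref{lem:tools}(i),
\[
Aw^k\le h^k\one_{\{w^k>0\}},\qquad A\chi^k\le(A\chi^{k-1}-\tau h^k)\one_{\{\chi^k>0\}} .
\]
Hence $\chi^k\in H^2_N$ and $|A\chi^k|\le|A\chi^{k-1}|+\tau|h^k|$. Also,
$\xi^k=(Aw^k-h^k)^+\le|h^k|$, and $\varphi^k=Aw^k-h^k-\xi^k\le0$ vanishes on
$\{\chi^k>0\}$.

By the discrete Gronwall lemma, $\chi^k$, $w^k$, $\xi^k$ and $\varphi^k$ are uniformly
bounded in $H^2$, $H^1$, $L^2$ and $(H^1)^*$, respectively. Along a subsequence their
interpolants converge weakly-star, and those of $\chi^k$ converge in $H^1$ uniformly in
time. The limits satisfy the equation, the sign conditions and
$\langle\varphi,\chi\rangle=0$. The function $s\mapsto\langle\varphi(t),\chi(s)\rangle$ is
maximal at $s=t$, so $\langle\varphi,w\rangle=0$ for a.e.\ $t$. Lower semicontinuity in
\eqref{discr} gives $\int_0^T\langle\xi+\varphi,w\rangle\le0$, and thus $\xi w=0$. Now
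Remark~\ref{rem:mult} gives \eqref{flow}, and \eqref{LS2} bounds $w$ in $L^\infty(Q)$.
\end{proof}

\subsection{Existence of solutions}\label{sec:ex}
\subsubsection{Local existence}
\begin{lemma}\label{lem:lin}
Let $0\le\chi\le1$ and $\|\nabla\chi\|_{L^\infty(L^6)}+\|\chi_t\|_{L^\infty(Q)}\le R$. Then
the linear problem \eqref{weakmom} with initial values $u^0,v^0$ has a unique solution. It
satisfies $\|u\|_\cU\le C(R)$, where $C(R)$ also depends on the norms of the data in (A3).
\end{lemma}
\begin{proof}
Uniqueness follows by testing with $u_t$. For existence we test a Galerkin approximation
with $u_t$ and with $u_{tt}$. In the second test we integrate the two stress terms and the
boundary term by parts in time. Since $\chi_t$ is bounded and $b_t\in L^2(\Sigma)$, the
inequalities of Korn and Gronwall bound $u$ in $W^{1,\infty}(H^1)\cap H^2(L^2)$.

For a constant positive definite tensor $\mathbb A$, the map
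$y\mapsto(y-\di(\mathbb A\e(y)),\mathbb A\e(y)\nu)$ is an isomorphism from $H^2$ onto
$L^2\times H^{1/2}(\Gamma)$; see \cite[Theorem 3.4.1]{CDN}. This extends to
$\mathbb A=\DD(\chi(t))$, with bounds depending on $R$, by freezing the coefficients and
the method of continuity. Indeed, $W^{1,6}\subseteq C^{1/2}$, and
$\||\nabla\chi||\nabla y|\|_{L^2}\le R\|\nabla y\|_{L^3}$ is of lower order.

We now regard \eqref{weakmom} as an elliptic problem for $u_t(t)$, with the known volume
term $\ell-u_{tt}+u_t\in L^2(Q)$. It takes the form $u_t=L(t)u+y(t)$. Here
$y\in L^2(0,T;H^2)$, and the linear operators $L(t)$, which come from the elastic stress,
are uniformly bounded on $H^1$ and on $H^2$. This differential equation is uniquely
solvable in both spaces. Hence $u$ is bounded in $H^1(0,T;H^2)$.
\end{proof}

\begin{lemma}\label{lem:loc}
There is a strong solution on an interval $[0,T_0]$, where $T_0>0$ depends on the data
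only through bounds for their norms in (A3).
\end{lemma}
\begin{proof}
Let $\mathcal K$ consist of the functions $\bar\chi$ on $\Omega\times[0,T_0]$ with
$0\le\bar\chi\le1$, $\|A\bar\chi\|_{L^\infty(L^2)}\le R$ and $|\bar\chi_t|\le R$. It is
convex, and compact for uniform convergence. Given $\bar\chi\in\mathcal K$, extended as a
constant in time up to $T$, let $u$ be given by Lemma~\ref{lem:lin}. Define $g$ by
\eqref{g} from $(u,\bar\chi)$, and let $\chi$ be given by Lemma~\ref{lem:flowex}.

If $T_0\le1$ and $C(R)\sqrt{T_0}\le1$, then $\|u(t)\|_{H^2}\le\|u^0\|_{H^2}+1$ on
$[0,T_0]$. So $g$ is bounded in $L^\infty(L^2)$ independently of $R$. By \eqref{LS2}, we
can fix first $R$ and then $T_0$ so that $\chi\in\mathcal K$. If $\bar\chi_j$ converges
uniformly, then $u_j$ converges in $H^1(H^1)$ by the energy estimate, and $g_j$ converges
in $L^1$. By Theorem~\ref{thm:point} and compactness, $\bar\chi\mapsto\chi$ is continuous.
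Schauder's theorem gives a fixed point.
\end{proof}

\subsubsection{Global existence}
For $x_0\in\Omega$ let $\Omega_r=\Omega\cap B_r(x_0)$ and
$Q_r=\Omega_r\times(t_0-r^2,t_0)$. Let $\mathbb A(x,t)$ be a bounded, measurable,
self-adjoint and uniformly positive definite tensor. Suppose that $y\in L^2(H^1)\cap
H^1(L^2)$ satisfies
\begin{equation}\label{par}
\int_\Omega y_t\cdot\zeta+(\mathbb A\e(y)+F):\nabla\zeta=\int_\Omega F_0\cdot\zeta
\qquad\text{for all }\zeta\in H^1
\end{equation}
and a.e.\ $t<t_0$. We put $\cE(r)=\iint_{Q_r}|\nabla y|^2$ and
$\cF(r)=\iint_{Q_r}(|F|^2+r^2|F_0|^2)$. By $\operatorname{osc}(r)$ we denote the mean over
$Q_r$ of the distance between $\mathbb A$ and its mean over $Q_r$.

\begin{lemma}\label{lem:decay}
There are constants $\vartheta,r_0,\delta_0\in(0,1)$ and $C$, depending only on $\Omega$
and the ellipticity bounds, such that
\[
\cE(\vartheta r)\le\vartheta^{n+3/2}\cE(r)+C\cF(r)\qquad\text{if $r\le r_0$ and }
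\operatorname{osc}(r)\le\delta_0 .
\]
\end{lemma}
\begin{proof}
Test \eqref{par} with $\phi^2(y-c)$, where $\phi$ is a cut-off and $c\in\R^n$, and apply
Korn's inequality in $\Omega$ to $\phi(y-c)$. For $\rho\le1$ this gives
\begin{equation}\label{cacc}
\cE(\rho)\le C\rho^{-2}\iint_{Q_{2\rho}}|y-c|^2+C\cF(2\rho).
\end{equation}
Fix $\vartheta\le1/6$ and suppose that the assertion fails. Then there are problems
\eqref{par} and cylinders with $r_j\to0$, $\operatorname{osc}(r_j)\to0$ and
$\cE(\vartheta r_j)>\vartheta^{n+3/2}\cE(r_j)+j\cF(r_j)$. We rescale parabolically and
normalize, so that the new functions $y_j$ satisfy $\cE_j(1)=1$,
$\cE_j(\vartheta)>\vartheta^{n+3/2}$ and $\cF_j(1)\to0$.

Along a subsequence the rescaled domains converge to a set $H$ with $0\in\overline H$,
which is $\R^n$ or a half-space. We flatten the boundaries by volume-preserving maps that
tend to the identity in $C^1$. On $(H\cap B_{3/4})\times(-1,0)$ the gradients are bounded
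in $L^2$ and the time derivatives in $L^2(H^{-1})$. After subtracting constants, a
subsequence of $y_j$ therefore converges to some $y_\infty$, weakly in $L^2(H^1)$ and, by
the Aubin--Lions lemma, strongly in $L^2$. The coefficients converge boundedly and in
measure to a constant tensor. So $y_\infty$ solves a homogeneous system with constant
coefficients and zero traction on $\partial H$, and $\|\nabla y_\infty\|_{L^2}\le1$.

Such a solution satisfies $|\nabla y_\infty|+|\partial_ty_\infty|\le C$ on
$(H\cap B_{1/2})\times(-1/4,0)$, with $C$ depending only on the ellipticity bounds. As
usual, energy estimates bound all tangential and time derivatives, and the equation then
bounds the normal ones. Now \eqref{cacc} gives
$\limsup_j\cE_j(\vartheta)\le C_1\vartheta^{n+2}$ with $C_1$ independent of $\vartheta$.
This is a contradiction if $C_1\vartheta^{1/2}<1$.
\end{proof}

No modulus of continuity for $\DD(\chi)$ is available at this stage. The point of the next
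proof is that, at each point, the hypothesis of Lemma~\ref{lem:decay} fails on a bounded
number of scales only.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Assume (A4). Every strong solution on $[0,T']$, $T'\le T$, satisfies
$\|u\|_\cU+\|\chi\|_\cX\le C$ there. The constant is independent of $T'$ and depends on the
data only through bounds for their norms in (A3).
\end{lemma}
\begin{proof}
\textit{First a priori estimate.} By \eqref{flow} and Lemma~\ref{lem:tools}(iii),
$\|w\|_{H^1}^2=\langle A\chi+g,w\rangle$. Adding \eqref{weakmom} with $\zeta=u_t$ gives
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12|u_t|^2+\frac12\CC(\chi)\e(u):\e(u)
+\frac12|\nabla\chi|^2+f(\chi)\Big)\\
+\int_\Omega\DD(\chi)\e(u_t):\e(u_t)+\|\chi_t\|_{H^1}^2
=\int_\Omega\ell\cdot u_t+\int_\Gamma b\cdot u_t .
\end{multline*}
Hence $u$ and $\chi$ are bounded in $H^1(0,T';H^1)$. For $n=1$ this already gives
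\eqref{morrey} below, so we assume $n\ge2$ in the next two steps.

\smallskip\noindent\textit{Second a priori estimate.} Let $\mathbb A=\DD(\chi)$, where
$\chi=\chi^0$ for $t<0$, and let $r_j=\vartheta^jr_0$. We claim that
\begin{equation}\label{bad}
\sum_{j\ge0}\operatorname{osc}(r_j)^2\le C\qquad\text{for all }x_0\in\Omega,\ t_0\in(0,T'].
\end{equation}
This is trivial if $\DD$ is constant. In the other cases we first show, with
$d=|x-x_0|$, that
\begin{equation}\label{weighted}
\int_\Omega|\nabla\chi(t_0)|^2d^{2-n}\le C .
\end{equation}
For $n=2$ this is the first estimate. Let $n=3$ and $\CC'\ge0$. Then $g\ge-C$, so
\eqref{LS1} gives $-\Delta\chi\le A\chi\le|A\chi^0|+C$. Since $0\le\chi\le1$,
\[
2|\nabla\chi|^2\le\Delta(\chi^2)+2|A\chi^0|+C .
\]
Green's representation formula for $\chi^2\in H^2_N$ yields
\[
\int_\Omega d^{-1}\Delta(\chi^2)=-4\pi\chi^2(x_0)-\int_\Gamma\chi^2\partial_\nu d^{-1}
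\le\int_\Gamma|\partial_\nu d^{-1}|\le C .
\]
The last step is the classical uniform bound for the double layer kernel of a
$C^2$-boundary \cite[Chapter 3]{Fo}. As $d^{-1}$ is bounded in $L^2$, \eqref{weighted}
follows.

We may assume $r_0$ so small that, for $r\le r_0$, $\Omega_r$ is star-shaped with respect
to a ball of radius $r/8$. Then Poincar\'e's inequality holds uniformly on these sets. The
first estimate gives $\|\chi(t)-\chi(t_0)\|_{L^6}\le Cr$ for $0\le t_0-t\le r^2$. Using
also the Cauchy--Schwarz inequality, we obtain
\[
\operatorname{osc}(r)^2\le Cr^{2-n/3}+C\Big(r^{1-n}\int_{\Omega_r}|\nabla\chi(t_0)|\Big)^2
\le Cr+\frac Cr\int_{\Omega_r}|\nabla\chi(t_0)|^2d^{3-n}.
\]
Since $\sum_{r_j\ge d}r_j^{-1}\le C/d$, \eqref{weighted} implies \eqref{bad}.

\smallskip\noindent\textit{Third a priori estimate.} We show that
\begin{equation}\label{morrey}
\mathsf m(t):=\sup_{x_0\in\Omega,\ r\le r_0}r^{1-n}\int_{\Omega_r}|\nabla u(t)|^2\le C .
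\end{equation}
Note that $\int_{\Omega_r}|\phi|^2\le Cr^{n-1}\|\phi\|_{L^6}^2$ for $r\le1$. In
particular, $\mathsf m$ is a bounded function. Choose $\bar v\in L^2(H^2)\cap H^1(L^2)$
with $\bar v(0)=v^0$, and a matrix field $B\in L^2(H^1)$ with trace $b\otimes\nu$. Then
$y=u_t-\bar v$ solves \eqref{par} with
\[
F=\CC(\chi)\e(u)+\DD(\chi)\e(\bar v)-B,\qquad F_0=\ell-\bar v_t+\di B .
\]
We extend $y,F,F_0$ by zero to $t<0$. With $K(t)=1+\int_0^t\mathsf m$ we have
\[
\int_0^t\int_{\Omega_r}(|F|^2+r^2|F_0|^2)\le CK(t)r^{n-1}\qquad\text{for }r\le r_0 .
\]
By \eqref{bad}, Lemma~\ref{lem:decay} applies at all but $C/\delta_0^2$ of the radii
$r_j$. At the others we use $\cE(r_{j+1})\le\cE(r_j)$. Iteration gives, uniformly in
$(x_0,t_0)$,
\[
\cE(r_j)\le C\vartheta^{j(n+3/2)}\cE(r_0)+C\sum_{i<j}\vartheta^{(j-i)(n+3/2)}\cF(r_i).
\]
We sum over the positive times $t_0=t-lr_j^2$, $l=0,1,\dots$. The cylinders of radius $r_i$
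overlap at most $2\vartheta^{-2(j-i)}$ times. Using the first estimate for the terms
$\cE(r_0)$, we find
\[
\int_0^t\int_{\Omega_{r_j}}|\nabla y|^2\le CK(t)\sum_{i\le j}\vartheta^{(j-i)(n-1/2)}r_i^{n-1}
\le CK(t)r_j^{n-1}.
\]
Since $u(t)=u^0+\int_0^t(\bar v+y)$, it follows that $\mathsf m(t)\le CK(t)$. Gronwall's
lemma proves \eqref{morrey}.

\smallskip\noindent\textit{Fourth a priori estimate.} By Lemma~\ref{lem:LS},
$|A\chi(t)|\le q$ and $0\le w(t)\le Gq$ with
\[
q=C\Big(1+|A\chi^0|+|\nabla u(t)|^2+\int_0^t|\nabla u|^2\dd s\Big).
\]
The Meyers--Ziemer inequality \cite{MZ} states that a measure $\sigma$ on $\R^n$ with
$\sigma(B_r)\le r^{n-1}$ for all balls satisfies
$\int|\zeta|\dd\sigma\le C\|\nabla\zeta\|_{L^1}$ for $\zeta\in C_c^\infty(\R^n)$. Together
with \eqref{morrey}, an extension operator and $W^{1,6/5}\subseteq L^2$, it gives
$\int_\Omega q|\zeta|\le C\|\zeta\|_{W^{1,6/5}}$. On a $C^2$-domain, $A$ is an isomorphism
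from $W^{1,6}$ onto $(W^{1,6/5})^*$. Hence $\chi(t)$ and $Gq$ are bounded in
$W^{1,6}\subseteq L^\infty$. Now Lemma~\ref{lem:lin} bounds $u$ in $\cU$. So $g$ is bounded
in $L^\infty(L^2)$, and Lemma~\ref{lem:flowex} bounds $\chi$ in $\cX$.
\end{proof}

\begin{theorem}[Global existence]\label{thm:ex}
Under (A1)--(A4), system \eqref{sys} has a strong solution on $[0,T]$. Its norm in
$\cU\times\cX$ is bounded on bounded sets of data. It satisfies \eqref{dam} and
\eqref{sub} with $\xi\in L^\infty(0,T;L^2)$ and $\varphi\in L^\infty(0,T;(H^1)^*)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:apriori} bounds $(u,u_t,\chi)(t)$ in $H^2\times H^1\times H^2_N$ as long as
the solution exists. So Lemma~\ref{lem:loc} can be applied repeatedly with a fixed $T_0$.
The multipliers are those of Lemma~\ref{lem:flowex}.
\end{proof}

\subsection{Continuous dependence on the data}\label{sec:dep}
\begin{theorem}[Continuous dependence and uniqueness]\label{thm:dep}
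Let $(u_1,\chi_1)$ be a weak solution and $(u_2,\chi_2)$ a strong solution, for two sets of
data as in (A3). Denote differences by bold letters, and let
$\Theta(t)=|\bchi^0|+\int_0^t|\bchi_t|\dd s$. Then
\[
\|\bu\|_{W^{1,\infty}(L^2)\cap H^1(H^1)}+\|\Theta(T)\|_{L^4}\le CD,
\]
where $D=\|\bu^0\|_{H^1}+\|\boldsymbol v^0\|_{L^2}+\|\bchi^0\|_{H^2}
+\|\boldsymbol\ell\|_{L^2(Q)}+\|\boldsymbol b\|_{L^2(\Sigma)}$. The constant depends on
the solutions only through a bound for $\|u_2\|_\cU$. In particular, a strong solution is
the only weak solution with its data.
\end{theorem}
\begin{proof}
We have $|\bchi|\le\Theta\le4$ and
\[
|g_1-g_2|\le C|\e(\bu)|^2+C\big(|\e(u_2)||\e(\bu)|+(1+|\e(u_2)|^2)\Theta\big).
\]
Let $\mu_1$ be the time integral of the first term. Let $\mu_2$ be the time integral of
the second term, plus $|A\bchi^0|$. Theorem~\ref{thm:point} gives
$\Theta\le\min\{4,2G\mu_1\}+2G\mu_2$. Now
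\[
\|\min\{4,2G\mu_1\}\|_{L^4}^2\le8\|G\mu_1\|_{L^2}\le C\|\mu_1\|_{L^1},\qquad
\|G\mu_2\|_{L^4}\le C\|\mu_2\|_{L^{6/5}} .
\]
Since $\e(u_2)\in L^\infty(L^6)$, H\"older's inequality yields
\begin{equation}\label{dep1}
\|\Theta(t)\|_{L^4}^2\le CD^2+C\int_0^t\big(\|\bu\|_{H^1}^2+\|\Theta\|_{L^4}^2\big)\dd s .
\end{equation}
The difference of the stresses is $\CC(\chi_1)\e(\bu)+\DD(\chi_1)\e(\bu_t)$ plus a term
bounded by $C\Theta(|\e(u_2)|+|\e(\partial_tu_2)|)$. We test the difference of the
equations \eqref{weakmom} with $\bu_t$. Korn's and Young's inequalities give
\begin{multline*}
\|\bu_t(t)\|_{L^2}^2+\|\bu(t)\|_{H^1}^2+\int_0^t\|\bu_t\|_{H^1}^2\dd s\\
\le CD^2+C\int_0^t\Big(\|\bu_t\|_{L^2}^2+\|\bu\|_{H^1}^2
+(1+\|\partial_tu_2\|_{H^2}^2)\|\Theta\|_{L^4}^2\Big)\dd s .
\end{multline*}
We add \eqref{dep1} and apply Gronwall's lemma.
\end{proof}

\begin{corollary}[The system without $\varphi$]\label{cor:free}
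Let $n\le2$. Let $\CC,\DD,f$ be as in (A2), but defined on $\R$, with
$\CC,\CC',\DD,\DD^{-1}$ bounded and $\CC',\DD,f'$ Lipschitz. Drop the condition
$0\le\chi^0\le1$ from (A3). Then \eqref{sys} without $\varphi$ has exactly one solution in
$\cU\times H^1(0,T;H^2)$.
\end{corollary}
\begin{proof}
The preceding proofs apply with $[-R,R]$ in place of $[0,1]$, by passing to $\chi+R$ and
$g-R$. This replaces $\varrho$ by $\varrho+R$. Hence $A\chi\le\varrho^+$,
$Aw\le(\varrho+g)^+$ and \eqref{LS2} hold for $\chi$ itself. As
$|f'(\chi)|\le C(1+|\chi|)$, Gronwall's lemma makes the first a priori estimate independent
of $R$. For $n\le2$ the other estimates then are as well, because $f'(\chi)-\chi$ is
bounded in $L^\infty(L^2)$. So $|\chi|\le R/2$ for large $R$. Then $\varphi=0$ and
$Aw=A\chi+g+\xi\in L^\infty(L^2)$. Any two solutions in the stated class are bounded, so
they coincide by Theorem~\ref{thm:dep} for large $R$.
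\end{proof}

\begin{example}[The constraint limits the regularity]\label{ex}
Let $u=0$, with zero data, and $f'(\chi)=1+\chi$, so that $g=1$. Let
$0\neq\chi^0\in C_c^\infty(\Omega;[0,1])$. By the strong maximum principle,
$E=\{A\chi^0<0\}$ has positive measure. If $T>\log(1+\|A\chi^0\|_{L^\infty})$, then
$\varrho(T)<0$, and \eqref{LS1} forces $\chi(T)=0$. For a.e.\ $x\in E$, the function
$A\chi(x,\cdot)$ is at most $\max\{A\chi^0(x),-1\}<0$ while $\chi>0$, and it vanishes
afterwards. Thus it jumps, and $\Delta\chi_t\notin L^1(Q)$.
\end{example}

\section{Blow-up in three dimensions}\label{sec:blow}
\begin{theorem}\label{thm:blow}
Let $\Omega$ be the unit ball of $\R^3$ and $f(\chi)=\frac12(1-\chi)^2$. There are smooth,
isotropic, positive definite tensors $\CC(\chi),\DD(\chi)$, a time $T>0$, data satisfying
(A3) on $(0,T)$, and a pair $(u,\chi)$ with the following properties.
\begin{enumerate}
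\item[(i)] $(u,\chi)$ is a strong solution on $[0,T']$ for every $T'<T$, and
$\chi\ge1/5$.
\item[(ii)] There are $x_k\to0$ and $t_k\uparrow T$ with
$\chi(0,t_k)-\chi(x_k,t_k)\ge1/3$.
\end{enumerate}
Consequently \eqref{sys} has no strong solution on $[0,T]$. Likewise, for any extension of
the coefficients to $\R$, the system without $\varphi$ has no solution in
$\cU\times H^1(0,T;H^2)$.
\end{theorem}

The solution builds concentric shells with alternately small shear viscosity and small
bulk viscosity. Such shells amplify radial velocities towards the centre. In each stage a
short load strains the innermost shell, and the resulting driving force creates a new shell
at a much smaller scale. We choose the size of the load so that the damage rate at the
centre almost vanishes.

\subsection{The material and the radial equations}
We fix parameters in this order: $\theta$ small, $\delta$ small, $\eta$ small, $R_0$ small,
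$m_0$ large. Put $\gamma=1/20$, $R_j=\theta^jR_0$ for $j\in\mathbb Z$, and
\[
\lambda=2\,\frac{(4+\theta)(4-\theta^2)}{(4-\theta)(4+\theta^2)}=2+\theta+O(\theta^2).
\]
We require $\theta^{-\gamma}\ge12500$. Let $a_0$ be the indicator function of
$(\theta^2,\theta^{1/3})$. Let $a\in C^\infty(\R;[\delta,1-\delta])$ equal $\delta$ outside
$(\theta^2+\delta,\theta^{1/3})$, and $1-\delta$ on
$[\theta^2+2\delta,\theta^{1/3}-\delta]$. With $z=2(1-\chi)$,
$\mathbb Se=\frac13(\operatorname{tr}e)I$ and $\mathbb S^\perp e=e-\mathbb Se$ we define
\[
\CC=(3-2\chi)\,\mathbb S+(1+\lambda\chi)\,\mathbb S^\perp,\qquad
\DD=a(z)\,\mathbb S+\tfrac12(1-a(z))\,\mathbb S^\perp .
\]
Let $r=|x|$, $\hat x=x/r$ and $u=U(r)\hat x$. Then
\[
r\e(u)=p_UI+q_U(I-3\hat x\otimes\hat x),\qquad p_U=\tfrac13(2U+rU'),\quad
q_U=\tfrac13(U-rU').
\]
We write $[U]=(p_U^2+q_U^2)^{1/2}$. The source \eqref{g} is $g=\frac12\sh(U)-1$, where
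\[
\sh(U)=6(\lambda q_U^2-p_U^2)/r^2 .
\]
When the multipliers vanish, the flow rule reads $Az_t+Az=\sh(U)$.

Let $u_t=V\hat x$, let $\sigma$ be the total stress, and put $S=r\sigma_{rr}$ and
$Y=(V,S)$. Since $p_V+q_V=V$, the definition of $\sigma$ gives
\begin{equation}\label{qV}
q_V=a(z)V-S+(3-2\chi)p_U-2(1+\lambda\chi)q_U .
\end{equation}
We have $rV'=V-3q_V$, and $\di\sigma=0$ reads $rS'=S+3(1-a)q_V+6(1+\lambda\chi)q_U$.
Together these equations become
\begin{equation}\label{ode}
rY'=\mathsf A(a(z))Y+F,\qquad
\mathsf A(a)=\begin{pmatrix}1-3a&3\\3a(1-a)&3a-2\end{pmatrix},
\end{equation}
with $F=\mathsf B(z)(p_U,q_U)$ for a smooth matrix function $\mathsf B$. The eigenvalues of
$\mathsf A(a)$ are $1$ and $-2$, and $(1,a)$ is an eigenvector for $1$.

The Newtonian potential of $\sh(U)$ in $\R^3$ is
\[
N[U](r)=6\int_0^\infty\min\{1,\rho/r\}(\lambda q_U^2-p_U^2)\frac{\mathrm d\rho}\rho .
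\]
Thus $N[U](0)=6\Pi(U,U)$, where
$\Pi(U,V)=\int_0^\infty(\lambda q_Uq_V-p_Up_V)\,\mathrm d\rho/\rho$. The basic profile is
$V_*(y)=\min\{y,y^{-2}\}$. It has $(p,q)=(y,0)$ for $y<1$ and $(p,q)=(0,y^{-2})$ for $y>1$.
With $\lambda$ replaced by $2$, its potential is
\[
W(y)=y^2\quad(y\le1),\qquad W(y)=2y^{-1}-y^{-4}\quad(y\ge1).
\]
Note that $0\le W\le6/5$. We put $V_j^*=V_*(r/R_j)$.

\subsection{A discrete cascade}
In this subsection functions live on $(0,\infty)$. The constants in $C$, $O(\cdot)$ and
$\asymp$ are absolute, and $C_\theta$ depends on $\theta$ only.

\begin{definition}\label{def:adm}
A family $(m_j,V_j)_{-\infty<j\le k}$ with $m_j>0$ and partial sums
$U_j=\sum_{l\le j}m_lV_l$ is \emph{admissible} if, for all $j\le k$,
\begin{enumerate}
\item[(a)] $3\le m_j/m_{j-1}\le5$ and $\Pi(U_j,U_j)=0$;
\item[(b)] $V_j=r/R_j$ for $r\le R_j$, and
$\int_{R_j}^\infty(r/R_j)^{2\gamma}[V_j-V_j^*]^2\,\mathrm dr/r\le\theta^{13/6}$.
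\end{enumerate}
\end{definition}
We start from $m_j=4^jm_0$ and $V_j=V_j^*$ for $j\le0$. We have
$\Pi(V_j^*,V_l^*)=\frac\lambda4\theta^{2|j-l|}-\frac12\theta^{|j-l|}$. Summing the
geometric series shows that this family is admissible, by the choice of $\lambda$.

For an admissible family we define
\[
E_j=\sum_{l\le j}\frac{m_l}{R_l},\qquad T_j=\frac{1-\theta^2}{(E_jR_j)^2}
=\frac{1+O(\theta)}{m_j^2},\qquad N_j=N[U_j],\qquad Z_j=\sum_{l\le j}T_lN_l .
\]
For $r\le R_j$ we have $\sh(U_j)=-6E_j^2$, and $N_j(0)=0$. Hence
\begin{equation}\label{core}
N_j=E_j^2r^2,\qquad Z_j=(r/R_j)^2\qquad\text{for }r\le R_j .
\end{equation}

\begin{lemma}\label{lem:profile}
Let $(m_j,V_j)_{j\le k}$ be admissible and $i<k$. On $I_i=[R_{i+1},R_i]$,
\begin{equation}\label{profile}
Z_k=c\,(r/R_i)^2+c'\,W(r/R_{i+1})+O(\theta)
\end{equation}
with constants $c,c'\in[1,9/8]$. The error is still $O(\theta)$ after applying
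$r\partial_r$. Moreover, $N_k\ge0$ and $0\le Z_k\le3/2$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $r\in I_i$ and $\|U\|_r^2=\int_0^\infty\min\{1,\rho/r\}[U]^2\,\mathrm d\rho/\rho$. Both
$N[U](r)$ and $r\partial_rN[U](r)$ are quadratic forms in $U$ bounded by $C\|U\|_r^2$. Put
$\beta_j=\min\{1,(R_j/r)^\gamma\}$. Then
\[
\|V_j^*\|_r\le C\beta_j,\qquad\|V_j-V_j^*\|_r\le\theta^{13/12}\beta_j,\qquad
\sum_{j\le k}m_j\beta_j\le Cm_i .
\]
So replacing each $V_j$ by $V_j^*$, and $\lambda$ by $2$, changes $N_k$ and $rN_k'$ by
$O(\theta m_i^2)$. The mixed terms are of the same order, because
\[
|p_{V_j^*}p_{V_l^*}|+|q_{V_j^*}q_{V_l^*}|\le\theta^{|j-l|}\big([V_j^*]^2+[V_l^*]^2\big).
\]
The diagonal terms are $m_j^2W(r/R_j)$, and those with $j\ne i,i+1$ add up to
$O(\theta m_i^2)$. Hence, also after applying $r\partial_r$,
\[
N_k=m_i^2(r/R_i)^2+m_{i+1}^2W(r/R_{i+1})+O(\theta m_i^2).
\]
This is positive, since $(r/R_i)^2+R_{i+1}/r\ge\theta^{2/3}$. We insert the same expansion
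of $N_l$, $i<l\le k$, into $Z_k=(r/R_i)^2+\sum_{l=i+1}^kT_lN_l$. This gives
\eqref{profile} with $c=\sum_{l=i}^km_i^2/m_l^2$ and $c'=\sum_{l=i+1}^km_{i+1}^2/m_l^2$. At
each $r$ one of the two main terms is $O(\theta^{1/2})$, so
$Z_k\le\frac98\cdot\frac65+O(\theta^{1/2})\le\frac32$. For $r\le R_k$ we use \eqref{core}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(m_j,V_j)_{j\le k}$ be admissible. Let $Z$ be a convex combination of $Z_{k-1}$ and
$Z_k$, and let $z$ be measurable with $|z-Z|\le\delta$.
\begin{enumerate}
\item[(i)] We have $a(z)=\delta$ for $r\le R_{k+1}$. The propagator of \eqref{ode}
satisfies
\begin{equation}\label{prop}
|\Phi(r,\rho)|\le C_\theta(r/\rho)^{-1/3}\qquad\text{for }r\ge\rho\ge R_{k+1}.
\end{equation}
\item[(ii)] Let $Z=Z_k$. Let $V_{k+1}$ be the first component of the solution $Y$ of
\eqref{ode} with $F=0$ that equals $(r/R_{k+1})(1,\delta)$ for $r\le R_{k+1}$. Then there
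is $m_{k+1}$ such that $(m_j,V_j)_{j\le k+1}$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
To (i): The first claim follows from \eqref{core}. Let $i\le k-2$, or $i\le k-1$ if
$Z=Z_k$. Then $Z$ has the form \eqref{profile} on $I_i$. With $s=r/R_i$ we have
$Z\asymp s^2+\theta/s\ge\theta^{2/3}$. The set where
$\frac12\theta^{1/3}\le Z\le2\theta^{1/3}$ lies in two intervals, $s\asymp\theta^{2/3}$ and
$s\asymp\theta^{1/6}$. On the first, $-rZ'\asymp\theta^{1/3}$, and on the second,
$rZ'\asymp\theta^{1/3}$. Thus $a_0(Z)$ is, within $I_i$, the indicator of one interval with
end points $s\asymp\theta^{2/3}$ and $s\asymp\theta^{1/6}$, and
\begin{equation}\label{aclose}
\int_{I_i}|a(z)-a_0(Z)|\frac{\mathrm dr}r\le C_\theta\delta .
\end{equation}
The matrices $\mathsf A(0)$ and $\mathsf A(1)$ are upper triangular with diagonals $(1,-2)$
and $(-2,1)$. Each of the two phases occupies logarithmic length
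$\frac12\log(1/\theta)+O(1)$ in $I_i$. So the propagator across $I_i$ for the coefficient
$a_0(Z)$ is upper triangular, with diagonal entries $\asymp\theta^{1/2}$ and remaining
entry at most $C_\theta$. In a norm $|V|+K_\theta|S|$ with $K_\theta$ large, it has norm at
most $C\theta^{1/2}$. By \eqref{aclose}, the propagator for $a(z)$ has norm at most
$\theta^{1/3}$, if first $\theta$ and then $\delta$ are small. Multiplying over $i$ gives
\eqref{prop}. The intervals $I_k,I_{k-1}$ and the two incomplete intervals at the ends cost
a factor $C_\theta$.

To (ii): By \eqref{core}, \eqref{aclose} now holds for $i=k$ as well. Put $y=r/R_{k+1}$.
Let $Y^0=(V^0,0)$ be the homogeneous solution for the coefficient $a_0(Z_k)$ with $V^0=y$
for $y\le1$. Then $V^0=V_*(y)$ for $y\le\theta^{-5/6}$. Beyond this point $V^0$ is
alternately a multiple of $y$ and of $y^{-2}$. By the description of $a_0(Z)$ above, its
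further local maxima $y_l$ satisfy
\[
y_l\asymp\theta^{-4/3-l},\qquad V^0(y_l)\le C^{l+1}\theta^{7/6+l/2},\qquad l=0,1,\dots
\]
Since $[V^0]=V^0\ge V_*=[V_*]$ and $\frac76-\frac43\gamma=\frac{11}{10}$, we get
\[
\int_1^\infty y^{2\gamma}[V^0-V_*]^2\frac{\mathrm dy}y\le C\sum_ly_l^{2\gamma}V^0(y_l)^2
\le C\theta^{11/5}.
\]
Duhamel's formula, \eqref{prop} and \eqref{aclose} give
$|Y-Y^0|\le C_\theta\delta(1+\log y)y^{-1/3}$ for $y\ge1$. We have
$q_{V_{k+1}}=a(z)V_{k+1}-S$ and $q_{V^0}=a_0(Z_k)V^0$. Using \eqref{aclose} again, we
obtain $\int_1^\infty y^{2\gamma}[V_{k+1}-V^0]^2\,\mathrm dy/y\le C_\theta\delta$. As
$11/5>13/6$, condition (b) follows.

Next, $\Pi(V_*,V_*)=\lambda/4-1/2$ and
$\Pi(V_{k+1}^*,U_k)=-\frac12E_kR_{k+1}+O(\theta^2m_k)$. By (b),
\[
\Pi(V_{k+1},V_{k+1})=\tfrac14\theta+O(\theta^{13/12}),\qquad
\Pi(V_{k+1},U_k)=\big(-\tfrac12\theta+O(\theta^{13/12})\big)m_k .
\]
Since $\Pi(U_k,U_k)=0$, condition (a) holds with
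\[
m_{k+1}=-\frac{2\Pi(V_{k+1},U_k)}{\Pi(V_{k+1},V_{k+1})}=\big(4+O(\theta^{1/12})\big)m_k .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}}
Now $\theta$ and $\delta$ are fixed. Constants $C$ may depend on them, but not on
$k,\eta,R_0,m_0$. We put $\eta_k=2^{-k}\eta$ and
\[
\omega_j=\min\{(r/R_j)^{1/2},(r/R_j)^{-\gamma}\},\qquad M_k=\sum_{j\le k}m_j\omega_j,\qquad
\|U\|_*^2=\int_0^1[U]^2\frac{\mathrm dr}r .
\]
The families below arise from the initial one by Lemma~\ref{lem:step}(ii). By \eqref{prop}
they satisfy $[V_j]\le C\omega_j$ and $[U_k]\le CM_k$. Also
$\int_0^\infty M_k^2\,\mathrm dr/r\le Cm_k^2$.

\medskip\noindent\textit{Step 1: two linear estimates.}
Let $z$ be as in Lemma~\ref{lem:step}(i). Let $\pi Y$ be the coefficient of $(1,\delta)$
when $Y$ is expanded in eigenvectors of $\mathsf A(\delta)$. Let $\omega>0$ be a locally
Lipschitz weight with $-\frac14\le r\omega'/\omega\le\frac12$, such as $\omega_k$, $M_k$ or
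$r^{-3\gamma}$. If $F/\omega$ is bounded and $c\in\R$, then \eqref{ode} has a unique
solution on $(0,1]$ with
\begin{equation}\label{side}
Y=O(1/r)\ \text{ as }r\to0,\qquad\pi Y(R_{k+1})=c .
\end{equation}
It satisfies
\begin{equation}\label{green}
\sup|Y|/\omega\le C\big(\sup|F|/\omega+|c|/\omega(R_{k+1})\big).
\end{equation}
Indeed, on $(0,R_{k+1}]$ the coefficient is constant. There we integrate the component with
exponent $1$ inwards from $R_{k+1}$, and the component with exponent $-2$ outwards from
$0$. Beyond $R_{k+1}$ we use Duhamel's formula and \eqref{prop}.

On radial functions, $G$ has the kernel $\frac{\sinh r_<}{r_<}\cdot\frac{e^{r_>}}{r_>}$
with respect to $\rho^2\mathrm d\rho$, where $r_<=\min\{r,\rho\}$ and
$r_>=\max\{r,\rho\}$. This kernel equals $1/r_>+O(1)$. Therefore, in $\Omega$,
\begin{equation}\label{Gh}
G|\sh(U)-\sh(\widetilde U)|\le C\|U-\widetilde U\|_*(\|U\|_*+\|\widetilde U\|_*)
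\end{equation}
and
\begin{equation}\label{GN}
|G\sh(U_k)-N_k|\le C\int_0^\infty\min\{1,\rho\}M_k^2\frac{\mathrm d\rho}\rho
\le C\Big(\sum_{j\le k}m_j\min\{1,R_j^\gamma\}\Big)^2\le\eta_km_k^2 .
\end{equation}
The last inequality holds for all $k\ge0$ if $R_0<1$ is small in terms of $\eta$. This is
because the sum is $o(1)m_0$ as $R_0\to0$, uniformly in $k$ and $m_0$, whereas
$\eta_km_k^2\ge\eta m_0^2$.

\medskip\noindent\textit{Step 2: the initial state.}
The function $Z_0$ is continuous and independent of $m_0$. Choose a smooth radial
$z(0)\in H^2_N$ with $0\le z(0)\le2$ and $|z(0)-Z_0|\le\delta/4$. Put
$C_0=1+\|Az(0)\|_{L^\infty}$. Since $m_k\ge3^km_0$, we can choose $m_0$ so large that
\begin{equation}\label{m0}
C_0+k\le\eta_km_k^2\quad(k\ge0),\qquad T:=\sum_{k\ge1}T_k\le1 .
\end{equation}
In particular $T_k\le2\eta_k$. By mollifying $U_0$ in $\log r$ we get a smooth $U(0)$,
linear near $r=0$, with $[U(0)]\le CM_0$ and $\|U(0)-U_0\|_*\le\eta m_0$. This defines
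$u^0$ and $\chi^0$.

\medskip\noindent\textit{Step 3: construction of stage $k\ge1$.}
Let $t_0=0$. Suppose that the family is defined up to the index $k-1$, that $(U,z)$ is
defined up to the time $t_{k-1}$, and that $|z(t_{k-1})-Z_{k-1}|\le\delta$. We apply
Lemma~\ref{lem:step}(ii) to $z(t_{k-1})$, extended by $Z_{k-1}$ for $r>1$. This defines
$m_k,V_k,T_k,Z_k$. On $J_k=[t_{k-1},t_k]$, where $t_k=t_{k-1}+T_k$, we put
$Z(t)=Z_{k-1}+(t-t_{k-1})N_k$.

Fix a smooth non-decreasing $\phi$ that equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$. The loading time is $\tau_k=\eta_kT_k$, and
\[
\phi_k(t)=\phi\Big(\frac{t-t_{k-1}}{\tau_k}\Big),\qquad
c(t)=\theta m_k\phi_k'(t)+c_k(1-\phi_k(t)).
\]
Here $c_1=0$, and for $k\ge2$ the number $c_k$ is the value of $\pi Y(R_{k+1})$ at the end
of the previous stage. Note that $c(t_{k-1})=c_k$ and $c(t_k)=0$. Let $\bar z$ denote the
pointwise projection of $z$ onto $[Z-\delta,Z+\delta]$. On $J_k$ we solve:
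\begin{itemize}
\item[--] $U_t=V$, where $Y=(V,S)$ solves \eqref{ode} and \eqref{side} with $\bar z$ in
place of $z$, with $F=\mathsf B(\bar z)(p_U,q_U)$ and with $c=c(t)$;
\item[--] $\chi=1-z/2$ solves the flow rule with source $\frac12\sh(U)-1$.
\end{itemize}
For a given continuous $\bar z$, the first item is a linear differential equation in the
Banach space with norm $\sup[U]/M_k$. Suppose that $[U(t_{k-1})]\le K_{k-1}M_{k-1}$. Then
\eqref{green}, applied at the end of the previous stage, gives
$|c_k|\le CK_{k-1}M_{k-1}(R_{k+1})$. By \eqref{green} and \eqref{qV},
\begin{equation}\label{Vsplit}
V=m_k\phi_k'V^h+V^e,\qquad[V^h]\le C\omega_k,\qquad
[V^e]\le C\big(K_{k-1}+\sup[U]/M_k\big)M_k ,
\end{equation}
where $V^h(t)$ comes from the solution with $F=0$ and $c=\theta$. Since
$M_k=M_{k-1}+m_k\omega_k$, Gronwall's lemma gives $[U]\le K_kM_k$ on $J_k$, with
$K_k=\max\{K_{k-1},C\}e^{CT_k}$. As $\sum T_k\le1$,
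\begin{equation}\label{UM}
[U]\le CM_k\qquad\text{on }J_k .
\end{equation}
In particular $\sh(U)=O(1/r)$ for fixed $k$, so it is bounded in $L^2(\Omega)$.
Lemma~\ref{lem:flowex} now solves the second item. The solution is radial by uniqueness,
and it is bounded in $\cX$ independently of $\bar z$. It depends continuously on $\bar z$
in the uniform norm, by \eqref{green} and Theorem~\ref{thm:point}. Schauder's theorem, in
the radial continuous functions on $\overline\Omega\times J_k$, yields a solution of both
items.

\medskip\noindent\textit{Step 4: the solution follows the cascade.}
By \eqref{Gh} and \eqref{UM}, $G|\sh(U)|\le Cm_j^2$ on $J_j$ for $j\le k$.
Lemma~\ref{lem:LS} on $[0,t_k]$ and \eqref{m0} give
\begin{equation}\label{zt}
G|Az|\le C(C_0+k)\le C\eta_km_k^2,\qquad0\le z_t\le Cm_k^2\qquad\text{on }J_k .
\end{equation}
Also $0\le Z_t\le Cm_k^2$. During the loading time, $\bar z$ therefore stays within
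$C\eta_k$ of $z(t_{k-1})$. Since $V^h(t_{k-1})=V_k$, \eqref{green} gives
$[V^h-V_k]\le C\eta_k\omega_k$ during this time. We integrate \eqref{Vsplit} and use
$T_k\le2\eta_k$. After the loading time this gives
$[U(t)-U(t_{k-1})-m_kV_k]\le C\eta_kM_k$. Summing over the stages,
\begin{equation}\label{Uclose}
\|U(t)-U_k\|_*\le C\sum_{j=0}^k\eta_jm_j\le C\eta_km_k\qquad
\text{for }t_{k-1}+\tau_k\le t\le t_k .
\end{equation}
We compare $z$ with
\[
\tilde z=z(t_{k-1})+(t-t_{k-1})\big(G\sh(U_k)+\eta_km_k^2\big).
\]
By \eqref{GN} and Lemma~\ref{lem:profile}, $0\le N_k\le\tilde z_t\le N_k+2\eta_km_k^2$.
Hence $0\le\tilde z\le\frac32+\delta+C\eta\le2$. So $1-\tilde z/2$ solves the flow rule,
with zero multipliers, for the source $\frac12\tilde\sh-1$, where
\[
\tilde\sh=\sh(U_k)+\eta_km_k^2+A\tilde z .
\]
By \eqref{zt}, $G|A\tilde z|\le C\eta_km_k^2$. By \eqref{Gh} and \eqref{Uclose},
$G|\sh(U)-\tilde\sh|$ is at most $Cm_k^2$ during the loading time, and at most
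$C\eta_km_k^2$ afterwards. Theorem~\ref{thm:point} on $J_k$ yields
$|z-\tilde z|\le C\eta_k$. Consequently
\[
\sup_{\Omega\times J_k}|z-Z|\le\sup_\Omega|z(t_{k-1})-Z_{k-1}|+C\eta_k
\le\frac\delta4+C\sum_{j\ge1}\eta_j\le\frac\delta2
\]
if $\eta$ is small. Thus $\bar z=z$, and the induction continues. We obtain $(U,z)$ on
$[0,T)$. The function $Y$ has no jump at the times $t_k$, by the choice of $c_k$ and the
uniqueness in Step 1.

\medskip\noindent\textit{Step 5: the external forces.}
Constants $C'$ may depend on all parameters, but not on $k$. We have
$M_k\le C'r^{-\gamma}$ on $(0,1]$. So \eqref{UM} and the kernel of $G$ give
$G|\sh(U)|\le C'r^{-2\gamma}$, and \eqref{LS2} gives $0\le z_t\le C'r^{-2\gamma}$. On $J_k$,
\[
|c|+|c'|\le C'm_k\tau_k^{-2}\le C'\,12500^k\le C'R_{k+1}^{-\gamma}.
\]
Hence $|Y|+[V]\le C'r^{-\gamma}$, by \eqref{green} with $\omega=r^{-\gamma}$. For
$t,t'\in J_k$, the difference $Y(t)-Y(t')$ solves \eqref{ode} for $z(t)$ with a right-hand
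side bounded by $C'|t-t'|r^{-3\gamma}$. Applying \eqref{green} with
$\omega=r^{-3\gamma}$, we conclude that $Y$ is Lipschitz in time on $[0,T)$, with
\[
|Y_t|\le C'r^{-3\gamma}.
\]
We define $\ell=V_t\hat x\in L^\infty(0,T;L^2)$ and $b=S(1,t)\nu\in\cB$. We also put
$v^0=V(0)\hat x$, which lies in $H^1$ by \eqref{Vsplit}. So (A3) holds on the whole
interval $(0,T)$.

\medskip\noindent\textit{Step 6: conclusion.}
On $[0,t_k]$ the functions $\nabla u$, $\nabla u_t$ and $\sigma$ are $O(r^{-1/2})$. Hence
$\di\sigma=0$ holds across the origin, and \eqref{weakmom} holds because $\ell=u_{tt}$. By
Lemmas~\ref{lem:flowex} and~\ref{lem:lin}, $(u,\chi)$ is a strong solution on $[0,t_k]$.
From $z\le\frac32+\delta$ we get $\chi\ge\frac15$. By \eqref{core}, at time $t_k$ we have
$z\le\delta$ at the origin and $z\ge1-\delta$ at $r=R_k$. This proves (i) and (ii).

A strong solution on $[0,T]$ would have a uniformly continuous damage variable, and by
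Theorem~\ref{thm:dep} it would coincide with $(u,\chi)$ on $[0,T)$. This contradicts (ii).
A solution in $\cU\times H^1(0,T;H^2)$ of the system without $\varphi$ also has a uniformly
continuous damage variable. It is a weak solution of \eqref{sys} as long as this variable
is positive. By (i) and Theorem~\ref{thm:dep} it coincides with $(u,\chi)$ on $[0,T)$,
which gives the same contradiction. \qed

\section{Optimal control problem}\label{sec:opt}
Fix $u^0,v^0,\chi^0,\ell$, weights $\lambda_Q,\lambda_\Omega,\lambda_\Sigma\ge0$, and
targets $\chi_Q\in L^\infty(Q)$ and $\chi_T\in L^\infty(\Omega)$. Under (A1)--(A4), each
$b\in\cB$ determines a unique solution $(u_b,\chi_b)$ of \eqref{sys}. We consider the cost
functional of \cite{FH},
\[
j(b)=\frac{\lambda_Q}2\|\chi_b-\chi_Q\|_{L^\infty(Q)}
+\frac{\lambda_\Omega}2\|\chi_b(T)-\chi_T\|_{L^\infty(\Omega)}
+\frac{\lambda_\Sigma}2\|b\|_{L^2(\Sigma)}^2 .
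\]
\begin{theorem}\label{thm:opt}
Under (A1)--(A4), $j$ attains its minimum on every non-empty, bounded and weakly closed
set $\cB_{adm}\subseteq\cB$.
\end{theorem}
\begin{proof}
Take a minimizing sequence $b_k$ that converges weakly in $\cB$ to some $b\in\cB_{adm}$. By
the Aubin--Lions lemma it converges strongly in $L^2(\Sigma)$. Theorem~\ref{thm:dep} gives
$\chi_{b_k}\to\chi_b$ in $L^\infty(0,T;L^4)$. By Theorem~\ref{thm:ex} the sequence is
bounded in $\cX$, so it converges in $C(\overline Q)$. Hence $j(b_k)\to j(b)$.
\end{proof}

\end{document}
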